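\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title{Subnormal Toeplitz operators and univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give an explicit necessary and sufficient condition for the subnormality of Toeplitz operators in a family of
symbols parametrized by univalent functions.
It shows that for every $n\geq 1$, each schlicht function gives a different subnormal Toeplitz operator whose minimal
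normal extension lives on $n+1$ disjoint analytic curves.
None of these operators is unitarily equivalent to a normal or an analytic Toeplitz operator.
\end{abstract}

\section{Introduction}
A Toeplitz operator $T_f$ with an analytic symbol $f\in H^\infty$ is the restriction of a normal operator to an
invariant subspace, that is, it is subnormal.
In particular its self-commutator is positive, which is what allows Izumi \cite[Theorem 4.11]{I} to extend his formula for
$\Tr(\varphi(T_f^*T_f)-\varphi(T_fT_f^*))$ to all operator monotone functions $\varphi$.
For a smooth symbol, that formula and the resulting formula for the Witten index depend only on the oriented curve traced by $f$.
Subnormality depends on the parametrization of the curve as well, and it is much less understood.

In 1970, Halmos \cite[Problem 5]{H} asked whether every subnormal Toeplitz operator is normal or analytic.
This is true for symbols of bounded type (Abrahamse \cite{Ab}; see also \cite{NT}), but Cowen and Long \cite{CL} found a counterexample.
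For $0<\alpha<1$, let $\tau$ be the diffeomorphism of the unit circle for which $\tau+\alpha\overline{\tau}$
extends to the normalized conformal map of the disk onto the interior of an ellipse.
They showed that $T_\tau$ is subnormal.
Cowen \cite{C1} then proved that $T_{\tau+\mu\overline{\tau}}$ is subnormal if and only if $\mu=0$ or $|\mu|=\alpha^k$ for an integer $k\geq 0$.
Since then Halmos's problem has taken the form ``which Toeplitz operators are subnormal?''
(see \cite{CHL}, and \cite{ACHLP} for its status in 2026).
To our knowledge, all the examples in the literature that are neither normal nor analytic come from Cowen's list by
affine maps and composition with inner functions.
The spectrum of each of them is an elliptical region.

The main purpose of this paper is to show that the answer is far larger than this list suggests.
We study the symbols
\begin{equation}\label{symbol}
f=\Psi(\tau+\alpha^{2n+1}\overline{\tau}),\qquad n=1,2,\dots,
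\end{equation}
where $\Psi$ is an arbitrary conformal map of the closed region bounded by the range of $\tau+\alpha^{2n+1}\overline{\tau}$.
We show that subnormality of $T_f$ forces $\Psi$ to extend meromorphically to the interior of a specific confocal ellipse, of size about $\alpha^{-n}$
(Theorem \ref{continuation}).
When $\Psi$ extends univalently across that ellipse, $T_f$ is subnormal if and only if $n$ explicit functions
$W_1,\dots,W_n$ on the circle are non-negative (Theorem \ref{criterion}).
For $\alpha\leq 1/32$, these inequalities hold for \emph{every} holomorphic univalent $\Psi$ and every $n$ (Theorem \ref{main}).
Thus, for each $n$, the whole class of schlicht functions embeds into the set of unitary equivalence classes of subnormal Toeplitz
operators (Corollary \ref{schlicht}).

Cowen's examples are the case $\Psi(w)=w$, and his argument works with a weighted shift, which is not available for general $\Psi$.
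We instead represent $T_f$ as a multiplication operator on a space of holomorphic functions.
Models of this kind are familiar for Toeplitz operators up to similarity (see Yakubovich \cite{Y}).
The new point is that the norm can be computed exactly.
It is a double sum of contour integrals, each of which can be moved to a circle where it becomes diagonal,
and the residues met on the way cancel in pairs.

We do not obtain a list of all subnormal symbols.
For an arbitrary bounded symbol we prove only an existential criterion (Theorem \ref{general}),
in the spirit of Cowen's characterization of hyponormality \cite{C2}.

In Section 2, we construct the model.
In Section 3, we compute its norm and prove the criteria.
In Section 4, we verify the inequalities, compare the resulting operators with analytic Toeplitz operators, and discuss examples.

\section{Preliminaries}
\subsection{Notation}
We write $\D$ for the unit disk and $\T$ for the unit circle with normalized Lebesgue measure.
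Let $P_+$ be the projection of $L^2(\T)$ onto the Hardy space $H^2$, let $P_-=1-P_+$, and let $T_fx=P_+(fx)$ for $x\in H^2$.
Our references for Toeplitz operators and subnormal operators are \cite{Do} and \cite{Con}.
The essential range of $f\in L^\infty(\T)$ is contained in the essential spectrum of $T_f$.
If $f$ is continuous, the essential spectrum is $f(\T)$, and the spectrum is obtained by adding the points of non-zero winding number.

We say that a function is holomorphic \emph{near} a set if it is holomorphic in an open neighborhood of it.
We put $h^\sharp(\xi)=\overline{h(1/\overline{\xi})}$, so that $h^\sharp=\overline{h}$ on the unit circle.

If $p$ is holomorphic near a closed Jordan domain $K$, its divided difference at $w_0,\dots,w_n\in K$ is
$$p[w_0,\dots,w_n]=\frac{1}{2\pi i}\oint\frac{p(w)\,dw}{(w-w_0)\cdots(w-w_n)},$$
where the contour surrounds $K$.
It is holomorphic and symmetric in the nodes, and for distinct nodes it equals $\sum_j p(w_j)/\prod_{l\neq j}(w_j-w_l)$.
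It is 1 for a monic polynomial of degree $n$, and
\begin{equation}\label{Leibniz}
(wp)[w_0,\dots,w_n]=w_0\,p[w_0,\dots,w_n]+p[w_1,\dots,w_n].
\end{equation}

\subsection{The Cowen-Long symbol}
We fix $0<\alpha<1$.
We say that $\xi\in\C\setminus\{0\}$ has \emph{level} $t$ if $|\xi|=\alpha^t$.
Let $C_t$ be the circle of level $t$, and let $A[s,t]$ be the closed annulus of the points with level in $[s,t]$.
An integral $\int_{C_t}$ is always taken with respect to $d\theta/2\pi$, where $\theta=\arg\xi$.

The map $\xi\mapsto\xi+\alpha/\xi$ sends $A[0,1]$ onto a closed elliptical region, identifying $\xi$ with $\alpha/\xi$.
Let $g$ be the conformal map of this region onto $\overline{\D}$ with $g(0)=0$ and $g'(0)>0$, and put $Z(\xi)=g(\xi+\alpha/\xi)$.
On $C_0$ we have $Z(\alpha\xi)=Z(1/\xi)=\overline{Z(\xi)}=1/Z(\xi)$.
Hence $Z$ extends to a meromorphic function on $\C\setminus\{0\}$ satisfying
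$$Z(\alpha/\xi)=Z(\xi),\qquad Z(\alpha\xi)=Z(1/\xi)=1/Z(\xi).$$
It restricts to an orientation preserving diffeomorphism from $C_0$ onto $\T$, whose inverse is the symbol $\tau$ of the Introduction.

Let $\omega(\xi)=\xi Z'(\xi)/Z(\xi)$. Then $\omega>0$ on $C_0$, and
\begin{equation}\label{omega}
\omega(\alpha\xi)=-\omega(\xi),\qquad \omega(1/\xi)=\omega(\xi).
\end{equation}
In $A[0,1]$, the zeros of $Z$ are $\pm i\alpha^{1/2}$ and its critical points are $\pm\alpha^{1/2}$.
Thus $\omega$ vanishes at $\pm\alpha^{k+1/2}$, $k\in\Z$, and its only poles are the simple poles at $\pm i\alpha^{k+1/2}$, $k\in\Z$.

From now on we identify a function $x$ on $\T$ with the function $x\circ Z$ on $C_0$.
Then $\|x\|^2=\int_{C_0}|x|^2\omega$.

\begin{lemma}\label{symmetric}
\begin{itemize}
\item[$(1)$] If $v$ is holomorphic near $A[0,1]$ and $v(\alpha/\xi)=v(\xi)$, then $v\in H^2$.
\item[$(2)$] If $v$ is holomorphic near $A[-1,0]$, $v(1/(\alpha\xi))=v(\xi)$, and $v(i\alpha^{-1/2})=0$, then $v\perp H^2$.
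\end{itemize}
\end{lemma}

\begin{proof}
In (1), $v$ is a holomorphic function of $\xi+\alpha/\xi$, and so $v=x\circ Z$ with $x$ holomorphic near $\overline{\D}$.
In (2), the same argument applied to $v(\xi/\alpha)$ gives $v(\xi)=x(Z(\alpha\xi))=x(1/Z(\xi))$ with $x(0)=0$.
\end{proof}

\subsection{A model for $T_f$}
We fix $n\geq 1$, and put
$$\mu=\alpha^{2n+1},\qquad u(\xi)=\xi+\mu/\xi.$$
We have $u(\xi)=u(\xi')$ if and only if $\xi'=\xi$ or $\xi\xi'=\mu$.
For $t<n+\frac12$, let $\Gamma_t$ be the ellipse $u(C_t)$, and let $E_t=u(A[t,2n+1-t])$ be the closed region bounded by it.
The ellipses are confocal, and they grow as $t$ decreases.

Throughout the paper, $\Psi$ is holomorphic and univalent near $E_0$.
We put
$$F=\Psi\circ u,\qquad K=\Psi(E_0),\qquad f=F\circ\tau.$$
This $f$ is the symbol (\ref{symbol}), and under our identification it is just $F|_{C_0}$.
The spectrum of $T_f$ is $K$.
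The function $F$ is holomorphic near $A[0,2n+1]$, and $F(\mu/\xi)=F(\xi)$.

For $0\leq j\leq n$, let $F_j(\xi)=F(\alpha^{2j}\xi)$. Then
\begin{equation}\label{permute}
\begin{aligned}
F_j(\alpha/\xi)&=F_{n-j}(\xi) &&(0\leq j\leq n,\ \xi\in A[0,1]),\\
F_j(1/(\alpha\xi))&=F_{n+1-j}(\xi) &&(1\leq j\leq n,\ \xi\in A[-1,0]).
\end{aligned}
\end{equation}
We also record the identity
\begin{equation}\label{zeros}
u(\alpha^{2j}\xi)-u(\alpha^{2l}\xi)=(\alpha^{2j}-\alpha^{2l})\left(\xi-\alpha^{2(n-j-l)+1}/\xi\right).
\end{equation}
It shows that on any region where $\Psi$ is univalent, $F_j-F_l$ with $j\neq l$ can vanish only at $\pm\alpha^{n-j-l+1/2}$, and only to first order.

Let $\cX$ be the space of the functions $X=p\circ F$, with $p$ holomorphic near $K$, such that
\begin{equation}\label{vanish}
X(\pm i\alpha^{2l-1/2})=0,\qquad l=1,\dots,n.
\end{equation}
For $X=p\circ F\in\cX$, we define
\begin{equation}\label{U}
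UX=p[F_0,\dots,F_n]=\sum_{j=0}^n a_j,\qquad a_j(\xi)=\frac{X(\alpha^{2j}\xi)}{\prod_{l\neq j}(F_j(\xi)-F_l(\xi))}.
\end{equation}

\begin{lemma}\label{model}
The space $U\cX$ is a dense subspace of $H^2$, and $T_fUX=U(FX)$ for all $X\in\cX$.
\end{lemma}

\begin{proof}
By Eq.(\ref{permute}) and Lemma \ref{symmetric},(1), we have $UX\in H^2$.
The function $v=p[F_1,\dots,F_n]$ is holomorphic near $A[-1,0]$ and invariant under $\xi\mapsto 1/(\alpha\xi)$.
At $\xi=i\alpha^{-1/2}$, the nodes $F_1,\dots,F_n$ are distinct by Eq.(\ref{zeros}), and $p$ vanishes at all of them by Eq.(\ref{vanish}).
Hence $v\perp H^2$ by Lemma \ref{symmetric},(2).
Eq.(\ref{Leibniz}) says that $f\cdot UX=U(FX)-v$, and so $T_fUX=U(FX)$.

To see the density, let $a\in\D\setminus\{0\}$ be such that $1/\overline{a}$ is not a critical value of $Z$.
Choose $\xi_a\in A[-1,0]$ with $Z(\xi_a)=1/\overline{a}$, and put
$$X_a(\xi)=\frac{\prod_{j=1}^n(F(\xi)-F_j(\xi_a))}{1-\overline{a}Z(\xi)}.$$
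The zeros of the denominator in $A[0,2n+1]$ are the simple zeros $\alpha^{2j}\xi_a$ and $\mu/(\alpha^{2j}\xi_a)$, $1\leq j\leq n$,
and the numerator vanishes there.
The points in Eq.(\ref{vanish}) are poles of $Z$, and $X_a(\mu/\xi)=X_a(\xi)$.
Thus $X_a\in\cX$.
Since $Z(\alpha^{2j}\xi)=Z(\xi)$ and the numerator is a monic polynomial of degree $n$ in $F$, we get $UX_a=1/(1-\overline{a}Z)$.
This is the reproducing kernel of $H^2$ at $a$, and these kernels span a dense subspace.
\end{proof}

\section{The subnormality criteria}
Eq.(\ref{U}) gives
\begin{equation}\label{double}
\|UX\|^2=\sum_{j,k=0}^n\int_{C_0}G_{jk},\qquad G_{jk}=a_ja_k^\sharp\omega .
\end{equation}
We diagonalize this sum by moving the contours.
For this we need the following condition:
\begin{itemize}
\item[(U)] $\Psi$ extends to a univalent meromorphic function near $E_{-n}$.
\end{itemize}
Under (U), the function $F$ is meromorphic near $A[-n,3n+1]$.
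For $0\leq m\leq 2n$ and $0\leq j\leq n$, we put
$$\Delta_{m,j}(\xi)=\prod_{0\leq l\leq n,\ l\neq j}\left(F(\alpha^m\xi)-F(\alpha^{m+2(l-j)}\xi)\right),$$
wherever this is defined.
It follows from $F(\mu/\xi)=F(\xi)$ that
\begin{equation}\label{reflect}
a_j(\alpha^{m-2j}\xi)=\frac{X(\alpha^m\xi)}{\Delta_{m,j}(\xi)},\qquad \Delta_{2n+1-m,n-j}(1/\xi)=\Delta_{m,j}(\xi).
\end{equation}
For $0\leq j\leq m\leq n$ and $\xi\in C_0$, we define $c_{m,0}=1$ and
\begin{equation}\label{c}
c_{m,j}(\xi)=\prod_{l=1}^j\frac{F(\alpha^m\xi)-F(\alpha^{2l-1-m}/\xi)}{F(\alpha^m\xi)-F(\alpha^{m-2l}\xi)},
\end{equation}
\begin{equation}\label{W}
W_m=(-1)^m\left(\sum_{j+k=m}c_{m,j}\overline{c_{m,k}}-\sum_{j+k=m-1}c_{m,j}\overline{c_{m,k}}\right),
\end{equation}
where $j,k\geq 0$. In particular $W_0=1$.
The functions $W_m$ are real, and they are defined except at finitely many points.
As $F(\alpha^{m+2(n-l+1)}\xi)=F(\alpha^{2l-1-m}/\xi)$, we have $c_{m,j}=\Delta_{m,0}/\Delta_{m,j}$.

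\begin{lemma}\label{norm}
Assume {\rm (U)}. Then for every $X\in\cX$,
$$\|UX\|^2=\sum_{m=0}^n\int_{C_0}|X(\alpha^m\xi)|^2\,\frac{W_m(\xi)}{|\Delta_{m,0}(\xi)|^2}\,\omega(\xi).$$
The functions $W_m/|\Delta_{m,0}|^2$ are bounded on $C_0$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{shift}
\sum_{j>k}\int_{C_0}G_{jk}=\sum_{j>k}\int_{C_{k-j}}G_{jk}.
\end{equation}
Let $j>k$ and $\xi\in A[k-j,0]$.
To evaluate $a_j(\xi)$ and $a_k^\sharp(\xi)$, we need $F$ only at levels in $[-n,3n]$, and $X$ only at levels in $[0,2n]$.
So $G_{jk}$ is meromorphic near $A[k-j,0]$.
The poles of $\Psi$ cause no singularity, because the term $F_j$ in the denominator of $a_j$ is finite, and the same holds for $a_k^\sharp$.
By Eq.(\ref{zeros}), the only possible poles of $G_{jk}$ are the points
$\pm i\alpha^{1/2-r}$ and $\pm\alpha^{1/2-r}$ with $1\leq r\leq j-k$.

At $\xi_0=\pm i\alpha^{1/2-r}$, the functions $a_j$ and $a_k^\sharp$ are holomorphic and $\omega$ has a simple pole.
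If $r$ is odd, Eq.(\ref{vanish}) with $l=j-(r-1)/2$ gives $a_j(\xi_0)=0$.
If $r$ is even, Eq.(\ref{vanish}) with $l=k+r/2$ gives $a_k^\sharp(\xi_0)=0$.
In both cases $1\leq l\leq n$, as $j-k\geq r$.
Thus $G_{jk}$ is holomorphic at $\xi_0$.

Now let $\xi_0=\pm\alpha^{1/2-r}$. The terms whose contours cross $\xi_0$ are those with $j-k\geq r$. Put
$$j'=n+r-j,\qquad k'=n+1-r-k.$$
For these terms, $j'$ and $k'$ lie in $\{0,\dots,n\}$.
The function $a_j$ is holomorphic at $\xi_0$ if $j'=j$.
Otherwise it has at most a simple pole, which comes from the factor $F_j-F_{j'}$.
At $\xi_0$ we have $F_j=F_{j'}$ and $X(\alpha^{2j}\xi_0)=X(\alpha^{2j'}\xi_0)$, so $a_j$ and $a_{j'}$ have opposite residues.
In the same way, $a_k^\sharp$ is holomorphic at $\xi_0$ if $k'=k$, and otherwise $a_k^\sharp$ and $a_{k'}^\sharp$
have at most simple poles with opposite residues.
Since $\omega(\xi_0)=0$, the function $G_{jk}$ has at most a simple pole, with residue
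$$\omega'(\xi_0)\operatorname{Res}_{\xi_0}a_j\;\operatorname{Res}_{\xi_0}a_k^\sharp.$$
We group the pairs that can contribute into the sets $\{j,j'\}\times\{k,k'\}$, labeled so that $j<j'$ and $k<k'$.
Then
$$j'-k>r,\qquad j-k'<r,\qquad (j-k)+(j'-k')=2r-1.$$
So exactly two of the four contours cross $\xi_0$: that of $(j',k)$, and that of exactly one of $(j,k)$ and $(j',k')$.
The two residues are opposite. This proves Eq.(\ref{shift}).

Let $m=j+k$. By Eq.(\ref{omega}) and Eq.(\ref{reflect}),
$$\int_{C_{k-j}}G_{jk}=(-1)^m\int_{C_0}\frac{|X(\alpha^m\xi)|^2}{\Delta_{m,j}(\xi)\overline{\Delta_{m,k}(\xi)}}\,\omega(\xi).$$
The terms with $j=k$ in Eq.(\ref{double}) already have this form, and those with $j<k$ are the complex conjugates of those with $j>k$.
Hence
$$\|UX\|^2=\sum_{m=0}^{2n}(-1)^m\sum_{\substack{j+k=m\\ 0\leq j,k\leq n}}
\int_{C_0}\frac{|X(\alpha^m\xi)|^2}{\Delta_{m,j}(\xi)\overline{\Delta_{m,k}(\xi)}}\,\omega(\xi).$$
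The functions $1/\Delta_{m,j}$ occurring here are holomorphic near $C_0$ by Eq.(\ref{zeros}).

Finally, for $1\leq m\leq n$, we substitute $1/\xi$ for $\xi$ and $(n-j,n-k)$ for $(j,k)$ in the summand of index $2n+1-m$.
By Eq.(\ref{reflect}) and $X(\mu/\xi)=X(\xi)$, it becomes
$$-(-1)^m\sum_{j+k=m-1}\int_{C_0}\frac{|X(\alpha^m\xi)|^2}{\Delta_{m,j}(\xi)\overline{\Delta_{m,k}(\xi)}}\,\omega(\xi).$$
Adding it to the summand of index $m$, we get the statement.
\end{proof}

\begin{theorem}\label{criterion}
Assume {\rm (U)}.
Then $T_f$ is subnormal if and only if $W_m\geq 0$ almost everywhere on $C_0$ for $m=1,\dots,n$.
In this case, the spectrum of the minimal normal extension of $T_f$ is the union of the curves $\Psi(\Gamma_m)$
over those $m\in\{0,\dots,n\}$ for which $W_m\not\equiv 0$.
\end{theorem}

\begin{proof}
The maps $\xi\mapsto F(\alpha^m\xi)$, $0\leq m\leq n$, are homeomorphisms from $C_0$ onto the mutually disjoint curves $\Psi(\Gamma_m)$.
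Let $\sigma$ be the sum of the images of the real measures $W_m|\Delta_{m,0}|^{-2}\omega\,d\theta/2\pi$ under these maps.
Then $\sigma$ is positive if and only if all $W_m$ are non-negative.
Lemma \ref{norm} and polarization give
\begin{equation}\label{isometry}
\inpr{U(p\circ F)}{U(q\circ F)}=\int p\overline{q}\,d\sigma,\qquad p\circ F,\ q\circ F\in\cX.
\end{equation}

Assume $\sigma\geq 0$.
By Lemma \ref{model}, the map $U(p\circ F)\mapsto p$ extends to an isometry from $H^2$ into $L^2(\sigma)$, which intertwines $T_f$
with multiplication by the coordinate $w$.
So $T_f$ is subnormal.
A non-zero $p$ has finitely many zeros in $K$, and $\sigma$ has no atoms.
Hence the functions $\overline{w}^kw^jp$ span a dense subspace of $L^2(\sigma)$, and this normal extension is minimal.
Its spectrum is the support of $\sigma$, which is as stated because the densities are real analytic.

Conversely, assume that $T_f$ is subnormal, and let $x=U(p\circ F)$ with $p\neq 0$.
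There is a compactly supported positive measure $\nu$ with $\inpr{T_f^jx}{T_f^kx}=\int w^j\overline{w}^kd\nu$ for all $j,k\geq 0$.
Eq.(\ref{isometry}), Lemma \ref{model}, and the Stone-Weierstrass theorem show $\nu=|p|^2\sigma$. Thus $\sigma\geq 0$.
\end{proof}

Our next result shows that the size of the region in (U) is not an artifact of the proof.

\begin{theorem}\label{continuation}
Let $\Psi$ be holomorphic and univalent near $E_0$.
If $T_f$ is subnormal, then $\Psi$ extends to a meromorphic function on the interior of $E_{-n}$.
\end{theorem}

\begin{proof}
Fix a non-zero $X\in\cX$.
For a polynomial $P$ in two variables, let
$$L(P)=\sum_{j,k=0}^n\int_{C_0}G_{jk}(\xi)\,P\left(u(\alpha^{2j}\xi),u(\alpha^{2k}/\xi)\right).$$
Then $L(w^a{w'}^b)=\inpr{U(u^aX)}{U(u^bX)}$.
By Runge's theorem, $\Psi^{-1}$ is a uniform limit of polynomials near $K$.
So Lemma \ref{model} and subnormality give a compactly supported positive measure $\nu$ such that $L(P)=\int P(w,\overline{w})d\nu(w)$.

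For $0\leq m\leq n$, consider the conic
$$\mathcal{C}_m=\{(u(\alpha^m\eta),u(\alpha^m/\eta));\ \eta\neq 0\}\subset\C^2.$$
On it, $\eta$ and $1/\eta$ are the restrictions of linear forms $\ell_m$ and $\ell'_m$, and its equation is $Q_m:=\ell_m\ell_m'-1=0$.
We have $Q_m(w,\overline{w})=|\ell_m(w,\overline{w})|^2-1$, which vanishes exactly on $\Gamma_m$.
The term $(j,k)$ of $L$ evaluates $P$ on $\mathcal{C}_{j+k}$ at $\eta=\alpha^{j-k}\xi$ if $j+k\leq n$, and on
$\mathcal{C}_{2n+1-j-k}$ at $\eta=\alpha^{k-j}/\xi$ otherwise.
Hence $L((Q_0\cdots Q_n)^2)=0$, and $\nu$ is supported by $\Gamma_0\cup\dots\cup\Gamma_n$.
It follows that for $Q=Q_0\cdots Q_{n-1}$, the sequence $\{L(Q{\ell_n'}^N)\}_{N\geq 0}$ is bounded.

Only the terms on $\mathcal{C}_n$ contribute to this sequence.
Let $q(\eta)$ be the restriction of $Q$ to $\mathcal{C}_n$, which is a non-zero Laurent polynomial, and let
$b_j(\eta)=X(\alpha^n\eta)/\Delta_{n,j}(\eta)$.
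For an integer $s$ with $|s|\leq n$, let $(j,k)$ be the unique pair with $j-k=s$ and $j+k\in\{n-1,n\}$, and put
$$g_s=(-1)^{j+k}q\,\omega\, b_jb_k^\sharp.$$
This function is holomorphic near $C_s$, and Eq.(\ref{omega}) and Eq.(\ref{reflect}) give
$$L(Q{\ell_n'}^N)=\sum_{s=-n}^n\int_{C_s}g_s(\eta)\eta^{-N}.$$
Write the Laurent series of $g_s$ near $C_s$ as $g_s^++g_s^-$, where $g_s^+$ contains the non-negative powers.
The series $\sum_sg_s^+$ has bounded coefficients, and $g_s^+$ is holomorphic near the closed disk bounded by $C_s$.
Hence $\sum_{s=1}^ng_s^+$ continues holomorphically to $\D$.
Therefore, for $1\leq r\leq n$, the function
$$S_r=\sum_{s=r}^n(g_s^++g_s^-)$$
continues holomorphically to a neighborhood of $A[r-1,r]\setminus C_0$.
We have $S_n=g_n$ near $C_n$, and $S_r=S_{r+1}+g_r$ near $C_r$ for $r<n$.

We show by descending induction on $r=n,\dots,1$ that $F$ is meromorphic near $A[r-n,3n+1-r]$, and that
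$S_r=\sum_{s=r}^ng_s$ near $C_r$, where the $g_s$ are given by the above formula.
This is true for $r=n$. Assume it for $r$.
At a point $\eta$ of level $t\in[0,s]$, the formula for $g_s$ uses $F$ only at levels in $[t-s,2n+1+s-t]$.
So $g_s$ is meromorphic near $A[r-1,r]$ for $r\leq s\leq n-1$.
Moreover, inspection of $\Delta_{n,n}$ and $\Delta_{n,0}^\sharp$ shows that
$$g_n(\eta)=\frac{h(\eta)}{F(\alpha^n\eta)-F(\alpha^{-n}\eta)},$$
where $h\not\equiv 0$ is meromorphic near $A[r-1,r]$.
Since $g_n=S_r-\sum_{s=r}^{n-1}g_s$, we can solve for $F(\alpha^{-n}\eta)$, and it continues meromorphically to a neighborhood of
$A[r-1,r]\setminus C_0$.
If $r>1$, this and the symmetry $F(\mu/\xi)=F(\xi)$ give the statement for $r-1$.
For $r=1$, they show that $F$ is meromorphic at all levels in $(-n,3n+1)$, which finishes the proof.
\end{proof}

For arbitrary symbols, we have the following much less explicit criterion.
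It comes from Agler's characterization of subnormal contractions by a lifting argument of the kind used in \cite{CS} and \cite{C2},
and it is not needed in the rest of the paper.
Let $B_N$ be the diagonal matrix with the entries $(-1)^j\binom{N}{j}$, $0\leq j\leq N$.
Let $\Lambda_N(\psi)$ be the $N\times(N+1)$ matrix with $\psi$ at the positions $(j,j)$, with $-1$ at the positions $(j,j+1)$, and with 0 elsewhere.

\begin{theorem}\label{general}
Let $\psi\in L^\infty(\T)$ with $\|\psi\|_\infty\leq 1$.
Then $T_\psi$ is subnormal if and only if for every $N\geq 1$ and $\varepsilon>0$, there exists an $N\times(N+1)$ matrix $h$
with entries in $H^\infty$ such that
$$B_N+\varepsilon I+\Lambda_N(\psi)^*h+h^*\Lambda_N(\psi)\geq 0\quad\text{almost everywhere on }\T.$$
\end{theorem}

\begin{proof}
We drop the index $N$ and write $\Lambda=\Lambda_N(\psi)$.
The operator $Y\mapsto P_+\Lambda Y$ maps $H^2(\C^{N+1})$ onto $H^2(\C^N)$, and its kernel $\mathcal{K}$ consists of the vectors
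$(x,T_\psi x,\dots,T_\psi^Nx)$.
Agler's theorem \cite{Ag} says that a contraction $T$ is subnormal if and only if $\sum_j(-1)^j\binom{N}{j}T^{*j}T^j\geq 0$ for all $N$.
For $T_\psi$, this means that $\inpr{BY}{Y}\geq 0$ on $\mathcal{K}$ for all $N$.
As $\inpr{hY}{\Lambda Y}=0$ for $Y\in\mathcal{K}$, the condition is sufficient.

Assume that $T_\psi$ is subnormal.
By the open mapping theorem, the distance from $Y$ to $\mathcal{K}$ is at most a constant times $\|P_+\Lambda Y\|$.
Hence there exists $M>0$ such that
$$\inpr{(B+\varepsilon I)Y}{Y}+M^2\|P_+\Lambda Y\|^2\geq\frac{\varepsilon}{2}\|Y\|^2,\qquad Y\in H^2(\C^{N+1}).$$
With $R=B+\varepsilon I+M^2\Lambda^*\Lambda$, this reads $\inpr{RY}{Y}\geq M^2\|P_-\Lambda Y\|^2+\frac{\varepsilon}{2}\|Y\|^2$.
So $R\geq\varepsilon/2$ almost everywhere, and $R=O^*O$ for a matrix $O$ such that $O$ and $O^{-1}$ have entries in $H^\infty$ (see \cite{RR}).
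The Hankel operator with symbol $M\Lambda O^{-1}$ is then a contraction.
The matrix Nehari theorem \cite[Chapter 2]{P} gives a bounded analytic matrix $V$ with $\|M\Lambda O^{-1}-V\|_\infty\leq 1$, that is,
$(M\Lambda-VO)^*(M\Lambda-VO)\leq R$.
Expanding this, we see that $h=MVO$ has the required property.
\end{proof}

\section{Subnormal Toeplitz operators arising from univalent functions}
It remains to see that the inequalities in Theorem \ref{criterion} can be satisfied.
We use the Koebe one-quarter theorem and the growth theorem \cite[Chapter 2]{Du}: if $\Psi$ is holomorphic and univalent on
$\{|w|<R\}$ with $\Psi(0)=0$ and $\Psi'(0)=1$, then its range contains $\{|w|<R/4\}$, and $|\Psi(w)|\leq |w|(1-|w|/R)^{-2}$.

\begin{theorem}\label{main}
Let $0<\alpha\leq 1/32$ and $n\geq 1$.
Let $\Psi$ be a univalent meromorphic function near $E_{-n}$ with no pole in $\{|w|<31\}$.
Then the Toeplitz operator with the symbol $f=\Psi(\tau+\alpha^{2n+1}\overline{\tau})$ is subnormal.
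The spectrum of its minimal normal extension is the union of the $n+1$ disjoint curves $\Psi(\Gamma_0),\dots,\Psi(\Gamma_n)$.
\end{theorem}

\begin{proof}
We may assume $\Psi(0)=0$ and $\Psi'(0)=1$.
We have $|w|\leq 1+\alpha^3<1.001$ on $E_0$, and $|w|\geq\alpha^{-1}-\alpha^4>31$ on $\Gamma_t$ for $t\leq -1$.
The growth theorem gives $|F|\leq 1.07$ on $A[0,n]$.
The one-quarter theorem and univalence give $|F|\geq 7.75$ on $A[-n,-1]$.
Therefore
\begin{equation}\label{ratio}
\left|\frac{F(\xi_1)-F(\xi_2)}{F(\xi_1)-F(\xi_3)}\right|\leq\rho:=\frac{2.14}{6.68}<\frac13
\end{equation}
for $\xi_1,\xi_2\in A[0,n]$ and $\xi_3\in A[-n,-1]$.

Fix $1\leq m\leq n$, and let $j_0=\lfloor m/2\rfloor$.
The $l$-th factor in Eq.(\ref{c}) involves the levels $2l-1-m$ and $m-2l$, whose sum is $-1$.
For $l>j_0$, the first lies in $[0,n]$ and the second in $[-n,-1]$, and for $l\leq j_0$ it is the other way round.
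By Eq.(\ref{ratio}), the modulus of the factor is at most $\rho$ for $l>j_0$, and at least $1/\rho$ for $l\leq j_0$. Hence
$$|c_{m,j}|\leq\rho^{|j-j_0|}|c_{m,j_0}|,\qquad 0\leq j\leq m.$$
The term $|c_{m,j_0}|^2$ occurs in Eq.(\ref{W}) with the positive sign, whether $m$ is even or odd.
In the other terms, $(a,b)=(j-j_0,k-j_0)$ is non-zero and satisfies either $a+b=0$ or $a+b=(-1)^{m+1}$.
The sum of $\rho^{|a|+|b|}$ over all such integer pairs is
$$\frac{2\rho^2}{1-\rho^2}+\frac{2\rho}{1-\rho^2}=\frac{2\rho}{1-\rho}<1.$$
Thus $W_m>0$ except at finitely many points, and the statement follows from Theorem \ref{criterion}.
\end{proof}

Recall that a schlicht function is a univalent holomorphic function $\Phi$ on $\D$ with $\Phi(0)=0$ and $\Phi'(0)=1$.

\begin{cor}\label{schlicht}
Fix $0<\alpha\leq 1/32$. For $n\geq 1$ and a schlicht function $\Phi$, let
$$f_{n,\Phi}=2\alpha^{-n}\,\Phi\left(\frac{\alpha^n}{2}\left(\tau+\alpha^{2n+1}\overline{\tau}\right)\right).$$
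Then $T_{f_{n,\Phi}}$ is subnormal, and different pairs $(n,\Phi)$ give operators that are not unitarily equivalent.
None of them is unitarily equivalent to a normal operator or to an analytic Toeplitz operator.
\end{cor}

\begin{proof}
Since $E_{-n}\subset\{|w|<2\alpha^{-n}\}$, Theorem \ref{main} applies to $\Psi(w)=2\alpha^{-n}\Phi(\alpha^nw/2)$.
The spectrum of the minimal normal extension determines $n$.
The spectrum $\Psi(E_0)$ of the operator itself then determines $\Psi$, by the uniqueness in the Riemann mapping theorem.
As these two spectra differ, the operator is not normal.

For $\psi\in H^\infty$, the spectrum of the minimal normal extension of $T_\psi$ is contained in the essential range of $\psi$,
and hence in the essential spectrum of $T_\psi$.
In our case it contains $\Psi(\Gamma_1)$, which is disjoint from the essential spectrum $\Psi(\Gamma_0)$.
\end{proof}

\begin{remark}
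The curves $\Psi(\Gamma_1),\dots,\Psi(\Gamma_n)$ are invisible to the trace formulae of \cite{I}.
Indeed, \cite[Theorem 2.7]{I} and Green's formula give
$$\Tr\left(\varphi(T_f^*T_f)-\varphi(T_fT_f^*)\right)=\frac{1}{\pi}\int_K\varphi'(|w|^2)\,dA(w)$$
for smooth $\varphi$, where $dA$ is the area measure.
The right-hand side is the same as for the analytic Toeplitz operator given by a conformal map of $\D$ onto the interior of $K$.
So the two operators have the same spectral shift function and the same Witten index, although they are not unitarily equivalent.
\end{remark}

There is a gap between the univalent continuation assumed in Theorem \ref{criterion} and the meromorphic continuation obtained in
Theorem \ref{continuation}, and we have treated only the odd powers of $\alpha$ in Cowen's list.
The following question asks how close the present picture is to being complete.

\begin{problem}
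Let $f$ be an injective real analytic symbol such that $T_f$ is subnormal.
Must the spectrum of the minimal normal extension be a finite union of analytic arcs and points, unless $f$ is obtained from some $\tau$
by composing with M\"obius transformations on both sides?
\end{problem}

We close with three examples.

\begin{example}
Let $n=1$ and let $\alpha\in(0,1)$ be arbitrary.
Then $W_1=1-2\operatorname{Re}c_{1,1}$, and under (U) the operator $T_f$ is subnormal if and only if
$$|F(\xi)-F(\alpha/\xi)|\leq|F(\xi)-F(1/(\alpha\xi))|,\qquad|\xi|=1.$$
For $F=u$, the ratio of the two sides is the constant $\alpha/(1+\alpha^2)<1/2$.
If $\Psi$ is holomorphic near the convex set $E_{-1}$ and $|\Psi'-1|\leq 1/3$ on it, then (U) holds, and the difference quotients of $\Psi$
have moduli in $[2/3,4/3]$.
So $T_{\Psi(\tau+\alpha^3\overline{\tau})}$ is subnormal for every such $\Psi$.
\end{example}

\begin{example}
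Let $\Psi$ be the conformal map of $E_0$ onto $\overline{\D}$ with $\Psi(0)=0$ and $\Psi'(0)>0$.
Then $F$ maps the points with level in $(0,n+\frac12)$ injectively onto $\D$ minus a slit through 0.
By Schwarz reflection, $\Psi$ is holomorphic and univalent on the interior of $E_{-n-1/2}$, and Theorem \ref{main} applies for $\alpha\leq 1/32$.
Thus for every $n$, there is a real analytic diffeomorphism $f$ of $\T$ such that $T_f$ is subnormal and the spectrum of its minimal normal extension
consists of $\T$ and exactly $n$ analytic curves inside it.
\end{example}

\begin{example}
Let $\alpha\leq 1/32$ and $|c|\leq 1/31$.
Theorem \ref{main} applies to $\Psi(w)=w/(1-cw)$ for every $n$.
The symbols converge uniformly as $n\to\infty$, and subnormality is preserved under norm limits.
Hence $T_{\tau/(1-c\tau)}$ is subnormal.
For $c=0$, this recovers the Cowen-Long example with $\alpha\leq 1/32$.
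\end{example}

\begin{thebibliography}{99}
\bibitem{ACHLP} M. Abhinand, R. E. Curto, I. S. Hwang, W. Y. Lee, and T. Prasad,
\textit{Subnormal block Toeplitz operators}, arXiv:2605.02186.
\bibitem{Ab} M. B. Abrahamse, \textit{Subnormal Toeplitz operators and functions of bounded type}, Duke Math. J. 43 (1976), 597--604.
\bibitem{Ag} J. Agler, \textit{Hypercontractions and subnormality}, J. Operator Theory 13 (1985), 203--217.
\bibitem{Con} J. B. Conway, \textit{The Theory of Subnormal Operators}, Amer. Math. Soc., 1991.
\bibitem{CS} M. Cotlar and C. Sadosky, \textit{On the Helson-Szeg\H{o} theorem and a related class of modified Toeplitz kernels},
Proc. Sympos. Pure Math. 35, Part 1 (1979), 383--407.
\bibitem{C1} C. C. Cowen, \textit{More subnormal Toeplitz operators}, J. Reine Angew. Math. 367 (1986), 215--219.
\bibitem{C2} C. C. Cowen, \textit{Hyponormality of Toeplitz operators}, Proc. Amer. Math. Soc. 103 (1988), 809--812.
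\bibitem{CL} C. C. Cowen and J. J. Long, \textit{Some subnormal Toeplitz operators}, J. Reine Angew. Math. 351 (1984), 216--220.
\bibitem{CHL} R. E. Curto, I. S. Hwang, and W. Y. Lee, \textit{Which subnormal Toeplitz operators are either normal or analytic?},
J. Funct. Anal. 263 (2012), 2333--2354.
\bibitem{Do} R. G. Douglas, \textit{Banach Algebra Techniques in Operator Theory}, 2nd ed., Springer, 1998.
\bibitem{Du} P. L. Duren, \textit{Univalent Functions}, Springer, 1983.
\bibitem{H} P. R. Halmos, \textit{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. 76 (1970), 887--933.
\bibitem{I} M. Izumi, \textit{A generalized winding number formula for the Witten index of a Toeplitz operator}, arXiv preprint, January 2025.
\bibitem{NT} T. Nakazi and K. Takahashi, \textit{Hyponormal Toeplitz operators and extremal problems of Hardy spaces},
Trans. Amer. Math. Soc. 338 (1993), 753--767.
\bibitem{P} V. V. Peller, \textit{Hankel Operators and Their Applications}, Springer, 2003.
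\bibitem{RR} M. Rosenblum and J. Rovnyak, \textit{Hardy Classes and Operator Theory}, Oxford Univ. Press, 1985.
\bibitem{Y} D. V. Yakubovich, \textit{Riemann surface models of Toeplitz operators}, Oper. Theory Adv. Appl. 42 (1989), 305--415.
\end{thebibliography}

\end{document}
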